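\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\M}{\mathbf M}
\newcommand{\one}{\mathbf 1}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cur}[1]{[\![#1]\!]}
\DeclareMathOperator{\diver}{div}
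\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Subcalibrations for Determinant Hypercones]
{A Telescoping Inequality and Subcalibrations for Complex Determinant Hypercones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cui's theorem that the hypercone
$\{\re\det Z=0\}\subset M_m(\C)$ is strictly area minimizing and strictly
stable for every $m\ge2$, with the same potential and the same Hardy
constant. The divergence of the subcalibration is governed by two
coefficients. The first is bounded below by a telescoping sum whose
value is zero. The second is positive because the logarithm of an
elementary symmetric polynomial has no positive second partial
derivative. These two observations replace the polynomial recurrence,
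the binomial estimates and the covariance decomposition of the original
proof. They also give Cui's spectral criterion, with its applications to
octonionic products and complex Pfaffians.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The singularities of area-minimizing hypersurfaces are modelled on
minimizing hypercones. The first nonflat example was the Simons cone,
whose minimizing property is due to Bombieri, De Giorgi and Giusti
\cite{BDGG}. De Philippis and Paolini \cite{DPP} reproved it using a unit
vector field whose divergence has a prescribed sign on each side of the
cone. Cui \cite{Cui} recently applied this method to algebraic cones of
every degree, including cones with nonisolated singularities. We
simplify the proofs of these results in arbitrary degree.

Write $N=n+1$, let $r$ be the distance to the origin of $\R^N$, and put
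\[
 \Gamma(f,g)=\langle\nabla f,\nabla g\rangle,\qquad
 \cL(G)=|\nabla G|^2\Delta G-\tfrac12\Gamma(G,|\nabla G|^2).
\]
Where $\nabla G\ne0$, the field $X_G=\nabla G/|\nabla G|$ has divergence
$\cL(G)/|\nabla G|^3$. To a homogeneous polynomial $F$ we attach
\[
 C=\{F=0\},\qquad \Omega=\{F<0\},\qquad T=\partial\cur\Omega,\qquad
 S=|\nabla F|^2,\qquad \Sigma=\{S=0\}.
\]
On the smooth part $C_\reg$ of $C$, the second variation is
$Q_C(u)=\int_C(|\nabla_Cu|^2-|A_C|^2u^2)$.

\begin{definition}[Subcalibrations and strict minimality]
A unit vector field $X$, smooth off a closed $\cH^n$-null set, is a
\emph{subcalibration} of $C$ if, off that set, it is the exterior normal
of $\Omega$ along $C$ and $F\diver X\ge0$.

The current $T$ is \emph{locally area minimizing} if
$\M_U(T)\le\M_U(T+\partial W)$ for every bounded open set $U$ and every
integral $N$-current $W$ compactly supported in $U$. Put
$T_1=T\llcorner B_1$. Following Hardt--Simon \cite{HS}, a minimizing cone
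is \emph{strictly area minimizing} if there is $\Theta>0$ with
\[
 \M(T')-\M(T_1)\ge\Theta\eps^n
\]
for every $\eps\in(0,1)$ and every integral current $T'$ of finite mass
such that $\partial T'=\partial T_1$ and $\spt T'\cap B_\eps=\varnothing$.
\end{definition}

\subsection{Complex determinants}

Give $M_m(\C)\cong\R^{2m^2}$ the Frobenius metric, and let $E_k(Z)$ be
the sum of the squared moduli of the $k\times k$ minors of $Z$.

\begin{maintheorem}[Complex determinants; {\cite[Section~1.5]{Cui}}]
\label{main:det}
Let $F=\re\det Z$ on $M_m(\C)$. The current $T$ is locally area
minimizing for all $m\ge1$. If $m\ge2$, then $\Sigma$ is the set of
matrices of rank at most $m-2$ and has real codimension eight. The
normalized gradient of
\[
 G=F\,(E_1E_2\cdots E_{m-1})^{1/2}
\]
is then a subcalibration, smooth off $\Sigma$. Moreover, the cone is
strictly area minimizing, and
\[
 Q_C(u)\ge\frac{(m^2-m-1)^2}{4}\int_Cr^{-2}u^2,
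 \qquad u\in C_c^\infty(C_\reg).
\]
\end{maintheorem}

The order $m=2$ gives the Simons cone. Minimality of the regular part
in every order is due to Hoppe--Tkachev \cite{HT}. In contrast, the
corresponding cones of real matrices are not minimizing \cite{KL}, and
are even unstable \cite{CJZ}.

The only earlier proof of Theorem~\ref{main:det} that we know is in
\cite[Section~14 and Appendix~C]{Cui}. It splits $\cL(G)$ into two
coefficients. The first is treated by induction on $m$: a generating
function produces a recurrence, Newton's inequalities reduce its
remainder to a double sum of binomial quotients, and that sum is
estimated by an explicit polynomial certificate and a check of small
orders. The second is expanded into covariances of conditional
Bernoulli distributions.

We keep Cui's potential and this splitting, and replace both sign
arguments. Lemma~\ref{lem:pairing} bounds the gradient pairing of two of
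the functions $\log E_k$ by a convex combination of two consecutive
terms of one decreasing sequence. Once this bound is inserted, the first
coefficient telescopes. Lemma~\ref{lem:second} handles the second
coefficient by discarding terms of known sign. No induction or machine
computation is needed, and the only nontrivial algebraic input is
Newton's inequalities.

\subsection{Spectral families}

Let $e_k$ be the elementary symmetric polynomials in $x_1,\ldots,x_m$,
with $e_0=1$, and write $\partial_i=\partial/\partial x_i$.

\begin{definition}[Spectral table]\label{def:table}
Let $m\ge2$. Homogeneous polynomials $F\not\equiv0$ and
$E_1=r^2,E_2,\ldots,E_m$ on $\R^N$, of degrees $m$ and $2,4,\ldots,2m$,
satisfy the \emph{spectral table} if at each point there are
$x_1,\ldots,x_m\ge0$ with $E_k=e_k(x)$ for all $k$, and
\begin{equation}\label{eq:table}
 \begin{gathered}
 \Delta F=0,\qquad S=E_{m-1},\\
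 \Gamma(F,E_k)=2F\sum_i\partial_ie_k,\qquad
 \Gamma(E_j,E_k)=4\sum_ix_i\,\partial_ie_j\,\partial_ie_k.
 \end{gathered}
\end{equation}
We set $E_0=1$; note that $\sum_i\partial_ie_k=(m-k+1)e_{k-1}$.
\end{definition}

\begin{maintheorem}[The spectral criterion; {\cite[Section~1.4]{Cui}}]
\label{main:spectral}
Assume the spectral table, and suppose that
$\Delta S\ge(24-16/m)E_{m-2}$ off $\Sigma$. Then $N\ge4m$, and
$G=F\sqrt S$, of degree $2m-1$, satisfies $G\cL(G)>0$ off $C$. Its
normalized gradient is a subcalibration, smooth off $\Sigma$. The
current $T$ has support $C$, is locally and strictly area minimizing,
and
\[
 Q_C(u)\ge\frac{(N-4m+1)^2}{4}\int_Cr^{-2}u^2,
 \qquad u\in C_c^\infty(C_\reg).
\]
For every $m\ge2$ this applies to the following polynomials.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $F=\re(o_1\cdots o_m)$ on $\mathbb O^m$, with any fixed
bracketing. Here $\Sigma$ has codimension sixteen and the Hardy constant
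is $(4m+1)^2/4$.
\item $F=\re\Pf Z$ on complex skew-symmetric matrices of order $2m$,
with $r^2=\sum_{i<j}|z_{ij}|^2$. Here $\Sigma$ has codimension twelve
and the Hardy constant is $(4m^2-6m+1)^2/4$.
\end{enumerate}
\end{maintheorem}

The introduction of \cite{Cui} lists nine principal theorems. We take
the concluding one, Theorem~\ref{main:det}, as its main theorem, and
obtain the preceding one, Theorem~\ref{main:spectral}, from the same
lemmas. The other seven concern isoparametric cones, radial multipliers,
quartics, cubics and pullback algebras. They are neither used nor
reproved here.

Section~\ref{sec:comparison} reduces the variational assertions to a
divergence sign, and Section~\ref{sec:calculus} contains the algebraic
lemmas. Theorem~\ref{main:det} is proved in Section~\ref{sec:det} and
Theorem~\ref{main:spectral} in Section~\ref{sec:spectral}.

\section{Geometric Comparison across the Critical Set}
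\label{sec:comparison}

This section is included for completeness and contains no new idea. The
comparison is that of \cite{DPP,DPM}. Its extension across $\Sigma$, and
the deductions of strict minimality and the Hardy bound, follow
\cite[Sections~2 and~4]{Cui}.

We use the Gauss--Green formula and the identity
$|D\one_H|=\cH^n\llcorner\partial^*H$ for sets of locally finite
perimeter \cite{Maggi}. We also use two facts from
\cite[Sections~26--27]{Simon}. A locally integral $N$-current in $\R^N$
has the form $\cur\theta$, where $\theta\in BV_{\rm loc}$ is integer
valued, and its boundary has mass measure $|D\theta|$. Moreover,
$|D\theta|=\sum_{j\in\mathbb Z}|D\one_{\{\theta\ge j\}}|$.

\begin{proposition}[Consequences of a strict divergence sign]
\label{prop:comparison}
Let $F\not\equiv0$ be a homogeneous harmonic polynomial of degree at
least two on $\R^N$, $N\ge3$. Let $a$ be smooth, positive and
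homogeneous on $\R^N\setminus\Sigma$, and let $G=aF$ have degree
$\ell>0$. Then $X=X_G$ is smooth off $\Sigma$, and $\cH^n(\Sigma)=0$. If
\begin{equation}\label{eq:sign}
 \sgn(F)\diver X>0\qquad\text{off }C,
\end{equation}
then $X$ is a subcalibration, $T$ has support $C$ and is locally and
strictly area minimizing, and
\[
 Q_C(u)\ge\Bigl(\ell-\frac n2\Bigr)^2\int_Cr^{-2}u^2,
 \qquad u\in C_c^\infty(C_\reg).
\]
\end{proposition}

\begin{proof}
\emph{The critical set.}
Euler's identity gives $\Sigma\subset C$ and $\nabla G\ne0$ off $C$,
while $\nabla G=a\nabla F$ on $C\setminus\Sigma$. So $X$ is smooth off
$\Sigma$ and is the exterior normal of $\Omega$ on $C\setminus\Sigma$.
The maximum principle shows that $F$ takes both signs near each zero, so
$\spt T=C$. The Hopf lemma gives $\nabla F\ne0$ wherever $C$ is smooth,
so $C_\reg=C\setminus\Sigma$.

The nullity of $\Sigma$ is classical; see \cite{CF}. At a zero of order
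$k\ge2$, some derivative $P$ of $F$ of order $k-2$ has nonzero Hessian.
This Hessian is trace free, so its rank is at least two. The nearby
zeros of order $k$ satisfy $\nabla P=0$, and therefore lie in a
submanifold of codimension two. Hence $\cH^n(\Sigma)=0$.

On every line, $\one_\Omega$ has variation at most $\deg F$. Thus
$\Omega$ has locally finite perimeter, and
$D\one_\Omega=-X\,\cH^n\llcorner C_\reg$.

\emph{Comparison with sets.}
Let $B$ be an open ball, and let $H$ have locally finite perimeter with
$H\triangle\Omega\Subset B$. Cover $\Sigma\cap\overline B$ by finitely
many balls centered in $\Sigma$, with radii satisfying
$\sum\rho_i^n<1/j$. Multiplying standard cutoffs for these balls gives
smooth functions $0\le\eta_j\le1$, zero near $\Sigma\cap\overline B$,
with $\int|\nabla\eta_j|\to0$ and $\eta_j\to1$ pointwise off $\Sigma$.
Take $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ near the
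closure of $H\triangle\Omega$. Gauss--Green gives
\[
 \int(\one_H-\one_\Omega)\diver(\chi\eta_jX)
 \le\Per(H;B)-\int_C\chi\eta_j\,d\cH^n.
\]
By \eqref{eq:sign}, the left side is
$\int_{H\triangle\Omega}\eta_j|\diver X|+o(1)$. Apply Fatou's lemma and
then let $\chi\uparrow\one_B$ to obtain
\[
 \Per(H;B)-\Per(\Omega;B)\ge\int_{H\triangle\Omega}|\diver X|.
\]

\emph{Comparison with currents.}
Let $W$ be compactly supported in $B$. Write $\cur\Omega+W=\cur\theta$
and put $H=\{\theta\ge1\}$. Since $\Per(H;B)\le|D\theta|(B)$,
\begin{equation}\label{eq:gap}
 \M_B(T+\partial W)-\M_B(T)\ge\int_{H\triangle\Omega}|\diver X|.
\end{equation}
The left side is the same for every bounded open set containing
$\spt W$, so $T$ is locally minimizing.

Now let $\partial T'=\partial T_1$ and $\spt T'\cap B_\eps=\varnothing$.
Nearest-point projection onto $\overline B_1$ preserves both conditions
and does not increase mass, so we may assume
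$\spt T'\subset\overline B_1$. Coning to the origin gives
$T'-T_1=\partial W$ with $\spt W\subset\overline B_1$. For $B=B_2$, the
left side of \eqref{eq:gap} is at most $\M(T')-\M(T_1)$. Since
$T+\partial W$ vanishes in $B_\eps$, the function $\theta$ is constant
there. Up to a null set, $H\triangle\Omega$ therefore contains
$B_\eps\cap\Omega$ or $B_\eps\setminus\Omega$. As $\diver X$ is
homogeneous of degree $-1$, strict minimality holds for any $\Theta>0$
not exceeding the two positive integrals
$\int_{B_1\cap\Omega}|\diver X|$ and
$\int_{B_1\setminus\Omega}|\diver X|$.

\emph{Stability.}
The level set $\{G=t\}$ has mean curvature $\diver X$, which has the
sign of $t$. By continuity, $C_\reg$ is minimal. The level sets leave
$C_\reg$ with normal speed $w=|\nabla G|^{-1}$, so the derivative of
their mean curvature at $t=0$ is $-Jw$, where $J=\Delta_C+|A_C|^2$.
Hence $Jw\le0$. Put $\gamma=\ell-n/2$ and $\phi=r^\gamma w$. Because $w$
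has degree $1-\ell$,
\[
 J\phi=r^\gamma Jw+\gamma(\gamma+n-2\ell)r^{-2}\phi
 \le-\gamma^2r^{-2}\phi.
\]
Integration by parts now gives
\[
 Q_C(u)=\int_C\phi^2|\nabla_C(u/\phi)|^2-\int_C\frac{J\phi}{\phi}u^2
 \ge\gamma^2\int_Cr^{-2}u^2.\qedhere
\]
\end{proof}

\section{Spectral Calculus and the Multiplier Identity}
\label{sec:calculus}

\subsection{Inequalities for elementary symmetric polynomials}

Let $x_1,\ldots,x_m>0$. We index the symmetric polynomials in reverse
order by
\[
 \prod_{i=1}^m(z+x_i)=\sum_{s\ge0}f_sz^s,
\]
so that $f_s=e_{m-s}$ for $s\le m$ and $f_{m+1}=0$. Differentiating the
product gives
\begin{equation}\label{eq:f}
 \sum_i\partial_if_s=(s+1)f_{s+1},\qquad
 f_s=x_i\partial_if_s+\partial_if_{s-1},
\end{equation}
where $f_{-1}=0$. In particular, $0\le x_i\partial_if_s\le f_s$. For
$0\le s,t\le m$ define
\[
 b_s=\sum_i\partial_i\log f_s=\frac{(s+1)f_{s+1}}{f_s},\qquad
 p_{st}=\sum_ix_i\,\partial_i\log f_s\,\partial_i\log f_t.
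\]

Newton's inequalities \cite[Theorem~51]{HLP} state that, for any number
$m$ of positive variables, the sequence $\bar e_k=e_k/\binom mk$
satisfies $\bar e_{k-1}\bar e_{k+1}\le\bar e_k^{\,2}$. In particular,
$e_{k-1}e_{k+1}\le e_k^2$.

\begin{lemma}[Two consequences of Newton's inequalities]\label{lem:newton}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The quotient $b_s/(m-s)$ is nonincreasing for $0\le s<m$. Hence
$b_0\ge b_1\ge\cdots\ge b_m=0$.
\item $\partial_i\partial_j\log f_s\le0$ for all $i,j$ and $0\le s\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k=m-s$. Part (i) follows from $b_s/(m-s)=\bar e_{k-1}/\bar e_k$.
Part (ii) is clear for $i=j$, since $f_s$ is affine in $x_i$. For
$i\ne j$, let a hat denote omission of $x_i$ and $x_j$. Then
$f_s=\hat e_k+(x_i+x_j)\hat e_{k-1}+x_ix_j\hat e_{k-2}$, and so
$f_s^2\,\partial_i\partial_j\log f_s
=\hat e_k\hat e_{k-2}-\hat e_{k-1}^{\,2}\le0$.
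\end{proof}

\begin{lemma}[The pairing inequality]\label{lem:pairing}
For $1\le t\le s\le m-1$,
\begin{equation}\label{eq:pairing}
 p_{st}\le\frac{b_s}{s+1}\Bigl(s+1-t+t\,\frac{b_{s+1}}{b_{t-1}}\Bigr)
 \le b_s-\frac{t}{s+1}\,(b_s-b_{s+1}).
\end{equation}
\end{lemma}

\begin{proof}
Use the second identity in \eqref{eq:f} with the index $t$, and then
with the index $s+1$:
\begin{align*}
 x_i\,\partial_if_s\,\partial_if_t
 &=f_t\,\partial_if_s-\partial_if_s\,\partial_if_{t-1}\\
 &=f_t\,\partial_if_s-f_{s+1}\,\partial_if_{t-1}
     +(x_i\partial_if_{t-1})\,\partial_if_{s+1}\\
 &\le f_t\,\partial_if_s-f_{s+1}\,\partial_if_{t-1}
     +f_{t-1}\,\partial_if_{s+1}.
\end{align*}
Summing over $i$ with the first identity in \eqref{eq:f} gives
\[
 f_sf_t\,p_{st}\le(s+1-t)f_tf_{s+1}+(s+2)f_{t-1}f_{s+2}.
\]
Division by $f_sf_t$ yields the first inequality. The second follows
from $b_{t-1}\ge b_s$.
\end{proof}

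\begin{remark}
Iterating the two equalities in this proof gives the closed formula for
the pairings used in \cite[Appendix~C]{Cui}. The simplification comes
from stopping after one step.
\end{remark}

\subsection{The two coefficients}

Assume the spectral table and work on $\{F\ne0\}$, where $S>0$ by
Euler's identity. All $x_i$ are positive there. Indeed,
$\Gamma(F,E_m)=2FS$ and $\Gamma(E_m,E_m)=4E_mS$, so Cauchy--Schwarz
gives $E_m\ge F^2$.

A smooth function of $e_1,\ldots,e_m$ is regarded both as a function of
$x$ and, through $E_1,\ldots,E_m$, as a function on $\R^N$. Thus
$f_1=S$. For such functions $g$ and $\tilde g$, the table and the chain
rule give
\begin{equation}\label{eq:chain}
 \Gamma(\log|F|,g)=2\sum_i\partial_ig,\qquad
 \Gamma(g,\tilde g)=4\sum_ix_i\,\partial_ig\,\partial_i\tilde g.
\end{equation}

Fix $1\le q\le m-1$ and put
\[
 h=\frac12\sum_{s=1}^q\log f_s,\qquad G=e^hF.
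\]
Theorem~\ref{main:det} corresponds to $q=m-1$, and
Theorem~\ref{main:spectral} to $q=1$. Off $\Sigma$ at least $m-1$ of the
$x_i$ are positive, so the multiplier $e^h$ is smooth and positive
there. With $v_i=2\partial_ih>0$, define
\begin{gather*}
 \beta=\sum_iv_i=\sum_{s\le q}b_s,\qquad
 V=\sum_ix_iv_i^2=\sum_{s,t\le q}p_{st},\qquad K=2\beta+V,\\
 \cD g=\sum_i(1+x_iv_i)\,\partial_ig.
\end{gather*}
Here and below, sums over $s$ and $t$ start at $1$. The function $K$ is
symmetric and rational in $x$, with denominator $(f_1\cdots f_q)^2$, so
\eqref{eq:chain} applies to it.

\begin{lemma}[The multiplier identity]\label{lem:identity}
Put $\sigma=S/F^2$. On $\{F\ne0\}$,
\[
 \sgn(F)\diver X_G=\frac{\sigma D_0+D_1}{(\sigma+K)^{3/2}},
\]
where
\begin{equation}\label{eq:D}
 D_0=\Delta h-\beta-V-b_1-\sum_{s\le q}p_{s1},\qquad
 D_1=K\Delta h-\cD K.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=\log|G|=\log|F|+h$, so that $\sgn(F)X_G=X_\psi$. By
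\eqref{eq:chain} and the harmonicity of $F$,
\[
 \Gamma(\psi,g)=2\cD g,\qquad \Gamma(\psi,\log|F|)=\sigma+\beta,\qquad
 |\nabla\psi|^2=\sigma+K,\qquad \Delta\psi=\Delta h-\sigma.
\]
Since $\log\sigma=\log f_1-2\log|F|$, it follows that
\begin{align*}
 \cL(\psi)&=(\sigma+K)(\Delta h-\sigma)
     -\sigma(\cD\log f_1-\sigma-\beta)-\cD K\\
 &=\sigma(\Delta h-K+\beta-\cD\log f_1)+D_1.
\end{align*}
Finally, $K-\beta=\beta+V$ and $\cD\log f_1=b_1+\sum_{s\le q}p_{s1}$.
\end{proof}

The coefficients in \cite[Section~14]{Cui} are $SD_0$ and $D_1$. The
second requires only a crude bound on $\Delta h$.

\begin{lemma}[Positivity of the second coefficient]\label{lem:second}
One has $D_1\ge K(\Delta h-\beta)$. Consequently, \eqref{eq:sign} holds
if $D_0\ge0$ and $\Delta h>\beta$ on $\{F\ne0\}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:newton}(ii) gives $\partial_jv_i\le0$. Differentiating
$K=\sum_i(2v_i+x_iv_i^2)$, we obtain
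\[
 \partial_jK=v_j^2+2\sum_i(1+x_iv_i)\,\partial_jv_i\le v_j^2.
\]
Since $v_j\le\beta$, this gives
$\cD K\le\sum_jv_j(v_j+x_jv_j^2)\le\beta K$.
\end{proof}

\section{Complex Determinants in All Orders}
\label{sec:det}

\subsection{The differential table}

Let $m\ge2$, and let $x_1,\ldots,x_m$ be the eigenvalues of $ZZ^*$. The
Cauchy--Binet formula gives $E_k=e_k(x)$.

\begin{lemma}[Determinant identities]\label{lem:det}
The polynomials $F=\re\det Z$ and $E_1,\ldots,E_m$ satisfy the spectral
table, and $\Delta E_k=4(m-k+1)^2E_{k-1}$.
\end{lemma}

\begin{proof}
Since $\det$ is holomorphic, $F$ is harmonic. The isometries
$Z\mapsto UZU'$, with $U,U'\in SU(m)$, preserve $F$ and every $E_k$.
They carry any matrix to a complex diagonal matrix
$\operatorname{diag}(z_1,\ldots,z_m)$. The diagonal matrices are the
fixed space of conjugation by the diagonal subgroup of $SU(m)$, so
gradients of invariant functions are tangent to this space. All pairings
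may therefore be computed in $\C^m$, with $F=\re(z_1\cdots z_m)$ and
$x_i=|z_i|^2$. There
\begin{equation}\label{eq:model}
 |\nabla F|^2=e_{m-1}(x),\qquad \Gamma(F,x_i)=2F,\qquad
 \Gamma(x_i,x_j)=4x_i\delta_{ij},
\end{equation}
and \eqref{eq:table} follows.

For a holomorphic function $P$,
$\Delta|P|^2=4\sum_{i,j}|\partial P/\partial z_{ij}|^2$. Up to sign,
each minor of order $k-1$ is a first derivative of exactly $(m-k+1)^2$
minors of order $k$. This gives the Laplacian formula.
\end{proof}

\subsection{The telescoping sum}

\begin{proposition}[The determinant coefficients]\label{prop:det}
For $F=\re\det Z$ and $q=m-1$, one has $\Delta h\ge2\beta$ and $D_0\ge0$
on $\{F\ne0\}$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:det} says that $\Delta f_s/f_s=4(s+1)b_s$, and
\eqref{eq:chain} gives $|\nabla\log f_s|^2=4p_{ss}$. Hence
\[
 \Delta h=2\sum_{s=1}^{m-1}\bigl[(s+1)b_s-p_{ss}\bigr].
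\]
As $p_{ss}\le b_s$, this is at least $2\beta$. Substituting it in
\eqref{eq:D}, and grouping the terms of $V$ by their larger index, gives
\[
 D_0+b_1=\sum_{s=1}^{m-1}
 \Bigl[(2s+1)b_s-3p_{ss}-2\sum_{t<s}p_{st}-p_{s1}\Bigr].
\]
Counted with multiplicity, the $s$th bracket subtracts $2s+2$ terms
$p_{st}$, all with $t\le s$. Their second indices add up to
\[
 3s+s(s-1)+1=(s+1)^2.
\]
By Lemma~\ref{lem:pairing}, the bracket is therefore at least
\[
 (2s+1)b_s-(2s+2)b_s+(s+1)(b_s-b_{s+1})=s\,b_s-(s+1)\,b_{s+1}.
\]
The sum telescopes to $b_1-m\,b_m=b_1$, so $D_0\ge0$.
\end{proof}

\subsection{Area minimization and the Hardy bound}

\begin{proof}[Proof of Theorem~\ref{main:det}]
For $m=1$ the cone is a line in $\C$, which is minimizing. Let $m\ge2$.
The set $\Sigma=\{E_{m-1}=0\}$ consists of the matrices of rank at most
$m-2$. The matrices of rank $k$ form a complex submanifold of
codimension $(m-k)^2$, so $\Sigma$ has real codimension eight.

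For $q=m-1$, the function $e^hF$ is the potential $G$ of the theorem.
Proposition~\ref{prop:det} and Lemma~\ref{lem:second} give
\eqref{eq:sign}. Proposition~\ref{prop:comparison} now yields all the
remaining assertions, since $\ell=m(m+1)/2$ and $n=2m^2-1$ give
\[
 \Bigl(\ell-\frac n2\Bigr)^2=\frac{(m^2-m-1)^2}{4}.\qedhere
\]
\end{proof}

\section{The Spectral Criterion, Octonionic Products and Pfaffians}
\label{sec:spectral}

\begin{proof}[Proof of Theorem~\ref{main:spectral}]
\emph{The dimension bound.}
The hypothesis reads $\Delta S/S\ge(12-8/m)b_1$. At a maximum of $S$ on
the unit sphere, homogeneity gives $\Delta S/S\le(2m-2)(N+2m-4)$.
Lemma~\ref{lem:newton}(i) gives $b_1\ge(m-1)b_{m-1}=m(m-1)$ at that
point; this persists by continuity if one $x_i$ vanishes. Hence
$6m-4\le N+2m-4$, that is, $N\ge4m$.

\emph{The divergence sign.}
Take $q=1$, so that $\beta=b_1$, $V=p_{11}$, and
\[
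 \Delta h=\frac{\Delta S}{2S}-2p_{11}
 \ge\Bigl(6-\frac4m\Bigr)b_1-2p_{11}.
\]
Lemma~\ref{lem:newton}(i) gives $b_2/b_0\le(m-2)/m$. The first
inequality in \eqref{eq:pairing} then gives $p_{11}\le(1-1/m)b_1$, and
so
\[
 D_0=\Delta h-2b_1-2p_{11}\ge\Bigl(4-\frac4m\Bigr)b_1-4p_{11}\ge0.
\]
In particular, $\Delta h\ge2\beta$. Lemma~\ref{lem:second} proves
\eqref{eq:sign}, which is equivalent to $G\cL(G)>0$ off $C$.
Proposition~\ref{prop:comparison} applies with $\ell=2m-1$.

It remains to check the two families, for which we follow
\cite[Section~13]{Cui}.

\emph{Octonionic products.}
Put $x_i=|o_i|^2$ and $E_k=e_k(x)$. The polynomial $F$ is linear in each
$o_i$, so it is harmonic and $\Gamma(F,x_i)=2F$. Because the norm is
multiplicative, the product is, as a function of $o_i$, a linear
similarity of $\mathbb O$ with squared ratio $\prod_{j\ne i}x_j$. Hence
$|\nabla_{o_i}F|^2=\prod_{j\ne i}x_j$. This proves \eqref{eq:model}, and
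thus the table. Since $\Delta x_i=16$, we have $\Delta S=32E_{m-2}$. The
set $\Sigma$ is where at least two factors vanish, and has codimension
sixteen. Here $N=8m$.

\emph{Pfaffians.}
The polynomial $F$ is harmonic because $\Pf$ is holomorphic. Identify
$Z$ with $\omega=\sum_{i<j}z_{ij}\,\xi_i\wedge\xi_j$, where $(\xi_i)$ is
the standard basis of $\C^{2m}$. Put $E_k=|\omega^k/k!|^2$, the sum of
the squared moduli of the principal Pfaffians of order $2k$. The group
$SU(2m)$ preserves the metric, $F$ and every $E_k$. By the unitary
normal form \cite{Youla}, each orbit contains a form
$\sum_iz_i\,\xi_{2i-1}\wedge\xi_{2i}$ with $z_i\in\C$. These forms are
the fixed space of $SU(2)^m$. On that space $F=\re(z_1\cdots z_m)$ and
$E_k=e_k(|z_1|^2,\ldots,|z_m|^2)$, so the table follows as in
Lemma~\ref{lem:det}.

Up to sign, each principal Pfaffian of order $2m-4$ is a first
derivative of $\binom42=6$ principal Pfaffians of order $2m-2$. Thus
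$\Delta S=24E_{m-2}$. The set $\Sigma$ consists of the matrices of rank
at most $2m-4$. The stratum of corank $2j$ has complex codimension
$\binom{2j}2$, so $\Sigma$ has real codimension twelve. Here
$N=2m(2m-1)$.

Both coefficients $32$ and $24$ exceed $24-16/m$. Substituting the two
values of $N$ gives the stated Hardy constants.
\end{proof}

\end{document}
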